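\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{A short proof of Lee's Lagrangian lamination theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lee's lamination theorem concerns a symplectic automorphism $\psi$ of generalized Penner type. It says that the iterates of the Lagrangians carried by a branched submanifold $\cB_\psi$ converge, after Hamiltonian isotopies, to a single Lagrangian lamination. We give a short proof. We build a lamination from products of planar spirals, and we move a whole neighborhood of the twisting spheres arbitrarily close to it. The lamination depends only on the spheres.
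\end{abstract}

\maketitle

\section{Introduction}

When a pseudo-Anosov automorphism of a hyperbolic surface is applied repeatedly to an essential simple closed curve, the geodesic representatives of the images accumulate on a geodesic lamination \cite{CB}. Penner \cite{Penner} obtained many such automorphisms as products of Dehn twists. In higher dimensions one uses the following notion.

\begin{definition}
A {\em $k$-dimensional lamination} of a $d$-manifold is a closed subset, partitioned into injectively immersed $k$-manifolds called {\em leaves}, such that every point has a chart $I^k\times I^{d-k}$ which each leaf meets in a union of slices $I^k\times\{pt\}$. A lamination of a symplectic manifold is {\em Lagrangian} if its leaves are Lagrangian.
\end{definition}

Dimitrov, Haiden, Katzarkov, and Kontsevich \cite{DHKK} asked for higher-dimensional symplectic automorphisms with stable and unstable Lagrangian foliations. Lee \cite{Lee} took up the version of this question for laminations. The purpose of this paper is to give a short proof of his main result, Theorem 3 of \cite[Section 1]{Lee}.

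\begin{theorem}[Lee]\label{thm lamination}
Let $\psi$ be a symplectic automorphism of generalized Penner type of a symplectic manifold $M$. There is a Lagrangian lamination $\cL$ with the following property. For every Lagrangian submanifold $L$ carried by $\cB_\psi$, there are Lagrangian submanifolds $L_m$, Hamiltonian isotopic to $\psi^m(L)$, which converge to $\cL$ in the Hausdorff distance as $m\to\infty$.
\end{theorem}

Section 2 recalls the terminology, together with two conventions of \cite{Lee}: the union of the twisting spheres is connected, and the necks and the fibered neighborhood of $\cB_\psi$ are small.

Lee's proof first shows that $\psi$ preserves the class of carried Lagrangians. It then cuts $\cB_\psi$ into singular and regular disks, computes the braids traced by $\psi^m(L)$ over their boundaries, and fills in the limiting braids disk by disk. We know of no other proof. The closest later work is by Gong, Wang, and Xue \cite{GWX}, who use Pesin theory to find invariant families of Lagrangians for twists along a chain of spheres.

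We avoid following the iterates. Up to Hamiltonian isotopy, $\psi$ preserves any given neighborhood of the twisting spheres. Theorem \ref{thm lamination} therefore reduces to a statement in which $\psi$ does not appear.

\begin{theorem}\label{thm neighborhood}
Let $\Sigma\subset M$ be a Penner configuration of Lagrangian spheres. There are an open set $\cO\supset\Sigma$ and a compact connected Lagrangian lamination $\cL$ such that every neighborhood of $\cL$ contains the image of $\cO$ under a Hamiltonian diffeomorphism of $M$.
\end{theorem}

The proof uses two explicit Hamiltonians. One pushes $\cO$ close to a set $Z$, which is $\Sigma$ with some parts thickened. The other winds $Z$ onto $\cL$. The winding is a Hamiltonian form of the classical spiraling of leaves onto a closed leaf, which goes back to Reeb; see \cite{CC}. The pushing is guided by the familiar division of a Weinstein domain into a subcritical part and critical handles; compare \cite{CDG}, where exact Lagrangians are deformed to immersed ones that lie near the cores in those handles.

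We should be clear about the scope of the argument. Lee presents the lamination he constructs as an invariant lamination of $\psi$, but invariance is not part of the statement of Theorem \ref{thm lamination}. Our lamination is a different one. It depends only on $\Sigma$, it has interior points, and we do not claim that it is $\psi$-invariant. Nor do we reprove the other theorems of \cite{Lee}. On the other hand, we need no condition on the signs of the twists or on the tangencies of $L$ with the fibers.

The paper has four sections. Section 2 fixes notation and coordinates. We construct $Z$ and $\cL$ in Section 3, and we prove Theorems \ref{thm neighborhood} and \ref{thm lamination} in Section 4.

\section{Preliminaries}

This section recalls the objects in Theorem \ref{thm lamination} and sets up coordinates near the spheres.

Throughout, $\dim M=2n\geq 2$, Lagrangian submanifolds are nonempty, and distances are measured by a fixed Riemannian metric. We write $\Ham(M)$ for the group of time-one maps of compactly supported time-dependent Hamiltonians. It is normal in the group of symplectic automorphisms. On $\C^n$ and on cotangent bundles we use $\omega=\sum dx_j\wedge dy_j$, with Hamilton's equations $\dot x=\partial H/\partial y$ and $\dot y=-\partial H/\partial x$.

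\subsection{Generalized Dehn twists}

Let $\gamma_t$ be the Hamiltonian flow of $|\xi|$ on the complement of the zero section in $T^*S^n$, for the round metric. The model Dehn twist is $\xi\mapsto\gamma_{\lambda(|\xi|)}(\xi)$, extended by the antipodal map on the zero section. Here the profile $\lambda$ decreases from $\lambda(0)=\pi$ and has compact support. A {\em Dehn twist} along a Lagrangian sphere is a copy of this model in a Weinstein neighborhood \cite{Seidel}. The next fact is standard.

\begin{lemma}\label{lem twist}
Let $\tau$ be a Dehn twist along $S$ and let $\cO$ be a neighborhood of $S$. Then $h\circ\tau$ is supported in $\cO$ for some $h\in\Ham(M)$.
\end{lemma}

\begin{proof}
Let $\tilde\lambda$ be the product of $\lambda$ with a cutoff function that equals $1$ near $0$ and has small support. The function $\int_{|\xi|}^\infty(\lambda-\tilde\lambda)$ has compact support and is constant near the zero section. Composing with its time-one map changes the profile from $\lambda$ to $\tilde\lambda$.
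\end{proof}

\subsection{The generalized Penner construction}\label{subsec penner}

Take two nonempty finite collections $\{\alpha_i\}$ and $\{\beta_j\}$ of Lagrangian spheres. Assume that the spheres in each collection are disjoint, and that $\alpha_i\pitchfork\beta_j$ for all $i,j$. As in \cite[Section 3.4]{Lee}, assume that their union $\Sigma$ is connected. We call $\Sigma$ a {\em Penner configuration}, and its double points {\em plumbing points}. An automorphism $\psi$ is of {\em generalized Penner type} if it is a product of positive twists along the $\alpha_i$ and negative twists along the $\beta_j$ in which every sphere occurs.

Lagrangian surgery at a plumbing point replaces two small disks, one in each sphere, by a neck. The branched submanifold $\cB_\psi$ is obtained by doing this at every plumbing point and then restoring one of the two disks, selected by the order of the twists in $\psi$. A {\em fibered neighborhood} $N(\cB_\psi)$ is a compact neighborhood made of small Lagrangian disks transverse to $\cB_\psi$. A Lagrangian is {\em carried by} $\cB_\psi$ if it is Hamiltonian isotopic to some $L'\subset N(\cB_\psi)$ that meets these disks in a prescribed way \cite[Section 3.3]{Lee}. We use only the inclusion $L'\subset N(\cB_\psi)$.

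The sizes in this construction are auxiliary choices. Lee takes the surgery disks and the fibered neighborhood as small as his argument requires; see \cite[Section 3.5, and Step 2 in Section 4.2]{Lee}. We make one such choice, the same for all $\psi$, $L$, and $m$. Namely, we take the necks and the fibers small enough that
\begin{equation}\label{eqn small}
N(\cB_\psi)\subset\cO,
\end{equation}
where $\cO$ is the neighborhood of $\Sigma$ given by Theorem \ref{thm neighborhood}. When $M$ is the completed plumbing, any sizes are allowed; see Remark \ref{rmk complete}.

\subsection{Coordinates on the plumbing}

We model each sphere on a hypersurface with flat sides. Fix a number $a$ that exceeds the number of plumbing points by more than $1$. Choose a smooth proper function $g:\R\to[0,\infty)$ with $g=0$ on $[-a,a]$ and $tg'(t)>0$ for $|t|>a$. Let
\[
Q=\{(x_0,\dots,x_n)\in\R^{n+1}\mid x_0^2+g(x_1)+\dots+g(x_n)=1\}.
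\]
Each ray from the origin meets $Q$ once and transversally, so $Q$ is diffeomorphic to $S^n$.

For $J\subset\{1,\dots,n\}$, let $Q_J=Q\cap\{x_j=0\text{ for }j\in J\}$. The part of $Q$ where $|x_j|<a$ for all $j\in J$ is the product $(-a,a)^J\times Q_J$. Over this part, $T^*Q$ is the symplectic product
\begin{equation}\label{eqn splitting}
\Omega^J\times T^*Q_J,\qquad \Omega=\{z\in\C\mid |\re z|<a\}.
\end{equation}
The coordinate on the $j$th copy of $\Omega$ is $z_j=x_j+\sqrt{-1}\,y_j$, where $y_j$ is the value of a covector on $\partial/\partial x_j$. In particular, $T^*Q$ is $\Omega^n$ over the {\em top face} $\{1\}\times(-a,a)^n$.

\begin{lemma}\label{lem coordinates}
For some $0<\rho<\frac12$, with $\Pi=\{w\in\C\mid |\re w|,|\im w|<\rho\}$, there are
\begin{itemize}
\item disjoint Darboux charts $(w_1,\dots,w_n):U_p\to\Pi^n$ centered at the plumbing points, and
\item for each sphere $S$ of $\Sigma$, an open neighborhood $V_S$ and a symplectic identification of $(V_S,S)$ with a neighborhood of the zero section in $(T^*Q,Q)$,
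\end{itemize}
with the following properties.
\begin{enumerate}
\item If $S\neq S'$, then $V_S\cap V_{S'}=\bigcup_{p\in S\cap S'}U_p$.
\item The plumbing points on $S$ can be numbered $p_1,\dots,p_k$ so that $U_{p_c}$ lies over the top face, and on it
\begin{equation}\label{eqn gluing}
z_1=c+u_cw_1,\qquad z_j=uw_j\quad(j\geq2).
\end{equation}
Here $u=1$ if $S$ is one of the $\alpha_i$, $u=-\sqrt{-1}$ otherwise, and $u_c=\pm u$.
\end{enumerate}
\end{lemma}

\begin{proof}
At each plumbing point, choose a Darboux chart in which the $\alpha$-sphere is $\R^n$ and the $\beta$-sphere is $\sqrt{-1}\,\R^n$. Then \eqref{eqn gluing} defines a germ of a symplectomorphism $(M,S)\to(T^*Q,Q)$ at $p_c$. Orient $S$ and $Q$, and choose the sign of $u_c$ so that the induced germ $S\to Q$ preserves orientation. If $n=1$, number the points in the cyclic order of their images.

The disk theorem \cite{Palais} says that two orientation-preserving embeddings of finitely many disjoint closed $n$-disks in $S^n$ differ by a diffeomorphism of $S^n$, provided the cyclic orders agree when $n=1$. So the germs extend to a diffeomorphism $S\to Q$. The Lagrangian neighborhood theorem \cite{Weinstein} extends this to a symplectomorphism of neighborhoods. The extension can be taken to agree with \eqref{eqn gluing} near each $p_c$, because the Moser isotopy in its proof is stationary near a point of $S$ around which the two forms already agree.

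Take $\rho$ so small that the closures of the $U_p$ are disjoint, meet only the two spheres through $p$, and lie where \eqref{eqn gluing} holds. The compact sets $S\setminus\bigcup_pU_p$ are disjoint. Let $V_S$ be the union of a thin neighborhood of this set with the $U_p$ for $p\in S$. This gives (1).
\end{proof}

Let $I_S\subset S$ be the segment $1\leq x_1\leq k$, $x_2=\dots=x_n=0$ in the top face. It contains all the plumbing points of $S$.

\section{Construction of the Lagrangian lamination}

In Section 3.1, we turn $n$ planar sets into one subset of $T^*Q$. In Section 3.2, we choose the planar sets. In Section 3.3, we assemble the results over all the spheres to obtain $Z$ and $\cL$.

\subsection{Products of planar sets}

Call a closed set $E\subset\C$ {\em admissible} if it coincides with $\R$ outside a compact subset of $\Omega$. For admissible $E_1,\dots,E_n$, define a compact subset of $T^*Q$ by
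\[
[E_1,\dots,E_n]=\Big\{\Big(x,\sum_{j=1}^ny_j\,dx_j\Big)\ \Big|\ x\in Q,\ \ x_j+\sqrt{-1}\,y_j\in E_j\text{ for }1\leq j\leq n\Big\}.
\]

\begin{lemma}\label{lem product}
Let $E_1,\dots,E_n$ be admissible.
\begin{enumerate}
\item If each $E_j$ is a $1$-dimensional lamination, then $[E_1,\dots,E_n]$ is a Lagrangian lamination. Over the top face it is the product lamination.
\item Let $G_j\in C_c^\infty(\Omega)$ have Hamiltonian flow $\phi_j^t$, and extend $G_j(z_j)$ by zero to $T^*Q$. Then the flow of $\sum_jG_j(z_j)$ takes $[E_1,\dots,E_n]$ to $[\phi_1^t(E_1),\dots,\phi_n^t(E_n)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $a'<a$ such that every $E_j$ coincides with $\R$ where $|\re z|>a'$. As $J$ varies, the open sets
\[
\{x\in Q\mid |x_j|<a\text{ for }j\in J,\ \ |x_j|>a'\text{ for }j\in\{1,\dots,n\}\setminus J\}
\]
cover $Q$. Over such a set, $[E_1,\dots,E_n]$ equals $\prod_{j\in J}E_j\times Q_J$ in the splitting \eqref{eqn splitting}. It is laminated by products of curves with the zero section, and these are Lagrangian. On the overlap of the sets for $J$ and $J'$, an index in just one of $J,J'$ contributes a factor $\R$. So both laminations agree there with the one for $J\cup J'$.

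(2) Use \eqref{eqn splitting} with $J=\{j\}$. The flow of $G_j(z_j)$ is $\phi_j^t\times\mathrm{id}$ there and the identity elsewhere. Hence it replaces $E_j$ by $\phi^t_j(E_j)$ and leaves the other entries alone. These $n$ flows commute, by \eqref{eqn splitting} with $|J|=2$.
\end{proof}

\subsection{Planar laminations}

Fix $0<r<\rho/2$ so small that, for every sphere $S$, the compact set
\[
K_S=\Big\{\Big(x,\sum_{j=1}^n y_j\,dx_j\Big)\ \Big|\ x\in Q,\ |y_j|\leq 2r\Big\}
\]
lies in $V_S$. From the disk $\{|w|\leq r\}$, remove an open round disk whose closure lies in the interior and misses both coordinate axes. The result is an annulus $A$ with $0$ in its interior. Foliate $A$ smoothly by circles, so that both boundary circles are leaves and the leaves near $|w|=r$ are centered at $0$.

Now fix a sphere $S$ with $k$ plumbing points. We define two admissible sets $X_j$ and $E_j$ in each $z_j$-plane. Both lie in $\{|\im z|\leq2r\}$.

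\medskip
\noindent{\em The thickened line $X_j$.}
Let $C_1=\{1,\dots,k\}$, and let $C_j=\{0\}$ for $j\geq2$. For $c\in C_j$, let $A_c\subset\{|z_j-c|\leq r\}$ be the foliated annulus that corresponds to $\{w_j\in A\}$ under \eqref{eqn gluing}. For $j\geq2$, all plumbing points on $S$ give the same annulus $A_0$.

Choose a continuous function $b_j:\R\to[0,2r]$ that vanishes outside the convex hull of $C_j$. Between consecutive points of $C_j$, require it to be smooth and positive, with
\[
b_j(x)\leq\tfrac12\operatorname{dist}(x,C_j),\quad\text{and equality when }\operatorname{dist}(x,C_j)\leq2r.
\]
Thus $b_j=0$ if $C_j$ is a single point. Define
\[
X_j=\bigcup_{c\in C_j}A_c\ \cup\ \{z\mid |\im z|\leq b_j(\re z),\ \operatorname{dist}(z,C_j)>r\}.
\]
In words, $X_j$ is a row of annuli joined by bands, with a real ray attached at each end. It is closed, it contains $\R$, and it is a neighborhood of the convex hull of $C_j$. The second set in the union is laminated by the graphs of $tb_j$ for $|t|\leq1$. Within distance $2r$ of a point $c\in C_j$, these graphs are radial segments, and they end on the circle $|z-c|=r$.

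\medskip
\noindent{\em The lamination $E_j$.}
We make those segments spiral onto the circle. Choose a smooth function $\vartheta:(r,\infty)\to\R$ that equals $e^{1/(s-r)}$ for $s$ near $r$ and vanishes for $s\geq 3r/2$. Let $\theta$ rotate each circle $|z-c|=s$, for $c\in C_j$ and $r<s<2r$, through the angle $\vartheta(s)$, and let $\theta$ fix all other points. Put
\[
E_j=\theta(X_j).
\]

\begin{lemma}\label{lem planar}
$E_j$ is a $1$-dimensional lamination.
\end{lemma}

\begin{proof}
The circles $|z-c|=r$ lie in $E_j$, and $\theta$ is a diffeomorphism of their complement. So $E_j$ is closed, and it is a lamination away from these circles. Near one of them, use polar coordinates $(s,\varphi)$ about $c$ and consider the vector field
\[
\partial_\varphi+v(s)\,\partial_s,\qquad
v(s)=\begin{cases}1/\vartheta'(s)=-(s-r)^2e^{-1/(s-r)}&\text{if }s>r,\\ 0&\text{if }s\leq r.\end{cases}
\]
It is smooth and nowhere zero. Its integral curves are the circles of radius $s\leq r$ and the $\theta$-images of radial segments in $s>r$. Near the circle, $E_j$ is a union of such curves.
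\end{proof}

\subsection{The lamination on the plumbing}

For each sphere $S$, set $Z_S=[X_1,\dots,X_n]$ and $\cL_S=[E_1,\dots,E_n]$. Both lie in $K_S\subset V_S$. We obtain compact subsets of $M$,
\[
Z=\bigcup_SZ_S,\qquad \cL=\bigcup_S\cL_S.
\]

Since $X_j\supset\R$, we have $Z\supset\Sigma$. Since $Z_S=\prod_jX_j$ over the top face, we have $I_S\subset\Int Z$. Moreover, $Z$ is connected. Indeed, each point of $X_j\setminus\R$ can be joined to $\R$ within $X_j\cap\Omega$. Doing this one coordinate at a time joins any point of $Z_S$ to $S$, and $\Sigma$ is connected.

\begin{lemma}\label{lem lamination}
$\cL$ is a Lagrangian lamination.
\end{lemma}

\begin{proof}
Each $\cL_S$ is a compact Lagrangian lamination, by Lemmas \ref{lem product} and \ref{lem planar}. By Lemma \ref{lem coordinates} (1), it remains to examine a chart $U_p$. Let $\alpha$ and $\beta$ be the spheres through $p$, and let $E_j^\alpha,E_j^\beta\subset\Pi$ be their planar laminations, restricted to the chart and written in the coordinate $w_j$. Then
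\[
\cL\cap U_p=\prod_jE_j^\alpha\ \cup\ \prod_jE_j^\beta.
\]

The map $\theta$ commutes with rotations, so both spheres give the same map $\theta$ of $\Pi$. Both $E_j^\alpha$ and $E_j^\beta$ contain the foliated annulus $A$. Their remaining parts lie in the $\theta$-images of the disjoint sets
\[
\{|w|>r,\ |\im w|\leq\tfrac12|\re w|\}\quad\text{and}\quad\{|w|>r,\ |\re w|\leq\tfrac12|\im w|\}.
\]
Near $|w|=r$, both are unions of integral curves of the same vector field from the proof of Lemma \ref{lem planar}. Hence $E_j^\alpha\cup E_j^\beta$ is a lamination of $\Pi$, in which $E_j^\alpha$ and $E_j^\beta$ are closed unions of leaves. It follows that $\cL_\alpha\cap U_p$ and $\cL_\beta\cap U_p$ are closed unions of leaves of the one Lagrangian lamination $\prod_j(E_j^\alpha\cup E_j^\beta)$. So is their union.
\end{proof}

\begin{lemma}\label{lem winding}
There are $h_\nu\in\Ham(M)$ such that $h_\nu(Z)\to\cL$ in the Hausdorff distance as $\nu\to\infty$. In particular, $\cL$ is connected.
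\end{lemma}

\begin{proof}
For $\nu>2/r$, choose a smooth function $\vartheta_\nu$ on $[0,\infty)$ that vanishes on $[0,r]$ and equals $\vartheta$ on $[r+1/\nu,\infty)$. Define $\theta_\nu$ from $\vartheta_\nu$ as $\theta$ was defined from $\vartheta$. The function
\[
G_\nu(w)=\int_{|w|}^\infty s\,\vartheta_\nu(s)\,ds
\]
is smooth and supported in $|w|<2r$. Its time-one map rotates the circle of radius $s$ through the angle $\vartheta_\nu(s)$. On $V_S$, put
\[
H_\nu=\sum_{j=1}^n\sum_{c\in C_j}G_\nu(z_j-c).
\]
On $U_p$, both spheres through $p$ give $H_\nu=\sum_jG_\nu(w_j)$. So $H_\nu$ is well defined on $\bigcup_SV_S$. Multiply it by a compactly supported function on this set that equals $1$ near $\bigcup_SK_S$, and let $h_\nu$ be the time-one map. By Lemma \ref{lem product} (2), trajectories starting in $Z_S$ stay in $K_S$. They are therefore unaffected by the cutoff, and
\[
h_\nu(Z_S)=[\theta_\nu(X_1),\dots,\theta_\nu(X_n)].
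\]

The sets $\theta_\nu(X_j)$ and $E_j$ agree outside the collars $r<|z-c|<r+1/\nu$, and both contain the circles $|z-c|=r$. Take a point of $h_\nu(Z_S)$ or of $\cL_S$, and move each coordinate $z_j$ that lies in a collar radially to the circle. Such a coordinate stays in $\Omega$, so the base point stays in $Q$. The new point lies in both $h_\nu(Z_S)$ and $\cL_S$, and no coordinate has moved by more than $1/\nu$. This proves the convergence. Finally, a compact Hausdorff limit of connected sets is connected.
\end{proof}

\section{Proofs of the theorems}

In Section 4.1, we push a fixed neighborhood of $\Sigma$ arbitrarily close to $Z$. In Section 4.2, we deduce Theorem \ref{thm lamination}.

\subsection{Proof of Theorem \ref{thm neighborhood}}

The next lemma uses only that $Z$ contains $\Sigma$ and a neighborhood of each segment $I_S$.

\begin{lemma}\label{lem pushing}
There is an open set $\cO\supset\Sigma$ such that, for every neighborhood $W$ of $Z$, some $f\in\Ham(M)$ satisfies $f(\cO)\subset W$.
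\end{lemma}

\begin{proof}
{\em Step 1 (Choice of $\cO$).}
In the top face of each $S$, choose a thin solid ellipsoid that lies in $\Int Z$ and contains $I_S$ in its interior. By the disk theorem, the closure of its complement in $S$ is a disk. Adding a collar, we get a coordinate disk $\{|q|\leq3\}\subset S\setminus I_S$ with $S\setminus\{|q|<1\}\subset\Int Z$. Let $(q,\xi)$ be the cotangent coordinates over it.

These disks contain no plumbing points. So for small $\epsilon>0$, the boxes $\{|q|\leq3,\ |\xi|\leq3\epsilon\}\subset V_S$ are disjoint, each meets $\Sigma$ only in $\{\xi=0\}$, and
\begin{equation}\label{eqn shell}
\{1\leq|q|\leq3,\ |\xi|\leq3\epsilon\}\subset Z.
\end{equation}
Choose a smooth function $\chi(q)$ that is supported in $|q|<2$ and equals $1$ for $|q|\leq1$. Let $\Lambda$ be the maximum of $|\nabla_q(\chi(q)\langle q,e\rangle)|$ over all $q$ and all unit vectors $e$. Put $\delta=\epsilon/(1+\Lambda)$ and
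\[
\cO=\Big(\Int Z\setminus\bigcup_S\{|q|\leq2,\ |\xi|\leq3\epsilon\}\Big)\ \cup\ \bigcup_S\{|q|<3,\ |\xi|<\delta\}.
\]
This is an open set containing $\Sigma$.

\medskip
\noindent{\em Step 2 (Choice of $f$).}
Given $W$, choose $0<\eta<\epsilon$ so that $\{|q|\leq1,\ |\xi|\leq\eta\}\subset W$ in every box. Choose a smooth function $\kappa$ with values in $[0,1]$ that is supported in $(0,3\epsilon)$ and equals $1$ on $[\eta,2\epsilon]$. Define
\[
F(q,\xi)=\chi(q)\,\kappa(|\xi|)\,\frac{\langle q,\xi\rangle}{|\xi|}
\]
in each box, and $F=0$ elsewhere. Let $f$ be the time-$\delta$ map of $F$. It fixes the first part of $\cO$, which lies in $Z$.

Let $(q,\xi)$ be the image under $f$ of a point in the second part. Since $|\dot\xi|\leq\Lambda$, we have $|q|<3$ and $|\xi|<\delta+\Lambda\delta=\epsilon$. If $|q|\geq1$, then $(q,\xi)\in Z$ by \eqref{eqn shell}. If $|q|<1$ and $|\xi|\leq\eta$, then $(q,\xi)\in W$.

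It remains to exclude the case $|q|<1$ and $|\xi|>\eta$. Write $q=q^\parallel+q^\perp$ for the components parallel and orthogonal to $\xi$. The trajectory of the Hamiltonian $\langle q,\xi\rangle/|\xi|$ through $(q,\xi)$ is, at time $-t$,
\[
\Big(q^\parallel+\frac{|\xi|}{|\xi|+t}\,q^\perp,\ \ \frac{|\xi|+t}{|\xi|}\,\xi\Big).
\]
For $0\leq t\leq\delta$ it stays in the region $\{|q|<1,\ \eta<|\xi|<2\epsilon\}$, where $\chi\kappa=1$. So it is a trajectory of $F$. Then the covector of $f^{-1}(q,\xi)$ has length $|\xi|+\delta>\delta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm neighborhood}]
By Lemmas \ref{lem lamination} and \ref{lem winding}, $\cL$ is a compact connected Lagrangian lamination. Take $\cO$ from Lemma \ref{lem pushing}, and let $W$ be an open neighborhood of $\cL$. Lemma \ref{lem winding} gives $h_\nu$ with $h_\nu(Z)\subset W$. Lemma \ref{lem pushing} gives $f$ with $f(\cO)\subset h_\nu^{-1}(W)$. Then $(h_\nu\circ f)(\cO)\subset W$.
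\end{proof}

\subsection{Proof of Theorem \ref{thm lamination}}

We use one more classical fact \cite{Boothby,MV}: if $W$ is a connected symplectic manifold, then $\Ham(W)$ acts transitively on $l$-tuples of distinct points, for every $l$. Indeed, cut-off translations in Darboux charts show that the orbits are open, and the space of such tuples is connected because $\dim W\geq2$.

\begin{proof}[Proof of Theorem \ref{thm lamination}]
Take $\cO$ and $\cL$ from Theorem \ref{thm neighborhood}. Apply Lemma \ref{lem twist} to every twist in $\psi$. This gives an automorphism $\tilde\psi$ supported in $\cO$, so $\tilde\psi(\cO)=\cO$. Since $\Ham(M)$ is normal, $\tilde\psi^m\circ\psi^{-m}\in\Ham(M)$ for all $m$.

Let $L$ be carried by $\cB_\psi$. By \eqref{eqn small}, $L$ is Hamiltonian isotopic to some $L'\subset\cO$. Then $\psi^m(L)$ is Hamiltonian isotopic to $\psi^m(L')$, and hence to $\tilde\psi^m(L')\subset\cO$. For $m\geq 1$, let $W_m$ be the open $1/m$-neighborhood of $\cL$. By Theorem \ref{thm neighborhood}, $\psi^m(L)$ is Hamiltonian isotopic to a Lagrangian $L_m'\subset W_m$.

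The set $W_m$ is connected because $\cL$ is. Choose a finite $1/m$-dense subset of $\cL$. Since $L_m'$ is infinite, there is $g_m\in\Ham(W_m)\subset\Ham(M)$ such that $L_m=g_m(L_m')$ contains this subset. We still have $L_m\subset W_m$. So the Hausdorff distance between $L_m$ and $\cL$ is at most $1/m$.
\end{proof}

\begin{remark}\label{rmk complete}
\mbox{}
\begin{enumerate}
\item The proof applies, with the same $\cL$, to every product of twists along the spheres of $\Sigma$ and their inverses, and to every Lagrangian that is Hamiltonian isotopic into $\cO$. The Lagrangian need not be exact or connected.
\item Suppose that $M$ is the completed plumbing, that is, a complete Liouville manifold with skeleton $\Sigma$. Let $\phi^t$ be its Liouville flow. Any given compact set lies in $\phi^t(\cO)$ for large $t$. Since $\phi^t$ rescales $\omega$ by a constant, it normalizes $\Ham(M)$ and takes Lagrangian laminations to Lagrangian laminations. So the pair $(\phi^t(\cO),\phi^t(\cL))$ also satisfies Theorem \ref{thm neighborhood}. In this case \eqref{eqn small} can be arranged for necks and fibered neighborhoods of any size.
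\end{enumerate}
\end{remark}

\end{document}
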